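\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A Rank Recursion for Radial Functions of Type $BC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a recursion in $N$ for the Heckman--Opdam functions of type $BC_N$
in which all three couplings are free. One step is an integral over two
interlacing sets of variables, with a Lauricella function as kernel. In flat
space the kernel factorizes into ordinary Bessel functions. The recursion of
Guhr and Kohler is recovered as a limit.
\end{abstract}

\section{Introduction}
\label{sec1}

In 2000, Guhr and Kohler~\cite{GK} studied the average of a matrix plane wave
over the orthogonal, unitary or unitary--symplectic group, together with its
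continuation $\Phi^A_N$ to every Dyson index $\beta>0$. Their main result is
the recursion
\begin{equation}
\Phi^A_N(x,\kappa)=\int d\mu(y,x)\,
\exp\Big(\kappa_1\Big(\sum_{n=1}^N x_n-\sum_{j=1}^{N-1}y_j\Big)\Big)\,
\Phi^A_{N-1}(y,\widetilde\kappa)\ .
\label{GK}
\end{equation}
Here $\kappa$ is $i$ times the wave vector, a tilde removes the first
component, and $d\mu(y,x)$ is an explicit measure on the points $y$ which
interlace $x$.

Formula~(\ref{GK}) belongs to the root system $A_{N-1}$, where such recursions
are well understood in flat and in curved space. We refer to Okounkov and
Olshanski~\cite{OO}, Sawyer~\cite{SaA}, Amri~\cite{Am}, Halln\"as and
Ruijsenaars~\cite{HR}, Borodin and Gorin~\cite{BG}, and Belousov et
al.~\cite{BCDK}. Rectangular matrices, chiral ensembles and Grassmann
manifolds lead instead to the root system $BC_N$. Its radial functions depend
on $\beta$ and on two further couplings, one of which survives in flat space.

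Much less is known about them. R\"osler~\cite{R07}, R\"osler and
Voit~\cite{RV} and Sawyer~\cite{SaB} obtained integral representations for
$\beta=1,2,4$, with one continuous parameter. For $\beta=2$ there are
determinants, see Shimeno~\cite{Sh}. For general $\beta$, Amri and
Demni~\cite{AD} treat the flat case $N=2$. The recent work of Richter and
Voit~\cite{RiV} still has to distinguish these cases from all others. For
arbitrary root systems and nonnegative multiplicities, positive representing
measures exist by theorems of R\"osler~\cite{R99} and of McSwiggen and
Sahi~\cite{MS}. Jiang et al.~\cite{JJLW} realize the flat measure by a Markov
chain run for infinite time. These constructions do not give finite
dimensional integrals. Recursions in the rank are known for two neighboring
problems: van Diejen and Emsiz~\cite{vDE} found a discrete branching rule for
Koornwinder polynomials, and Belousov, Derkachov and Khoroshkin~\cite{BDK}
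constructed raising operators for the $BC$ Toda chain.

We extend Eq.~(\ref{GK}) to type $BC_N$, in curved and in flat space, for
every $N$ and with all couplings free. To our knowledge, no such integral
recursion was available, even in flat space.

Several tools are borrowed. The measures go back to Dixon and
Anderson~\cite{Di,An}, in the form used by Forrester and Rains~\cite{FR}. Our
auxiliary differential operator is modeled on the joint diffusion of
consecutive minors~\cite{ANM}. Its pair terms are the generators of the
Brownian energy process~\cite{GKRV}, and Lemma~\ref{lemK} is a homogeneous
variant of the Bessel self--duality of that process~\cite{RS,Gr}.

In Sec.~\ref{sec2} we motivate the recursion by means of rectangular matrices.
The radial functions are introduced in Sec.~\ref{sec3}. The main result is
stated and derived in Sec.~\ref{sec4}. Section~\ref{sec5} contains the flat
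case and its consequences, including Eq.~(\ref{GK}). We comment on
Calogero--Sutherland models in Sec.~\ref{sec6} and conclude in
Sec.~\ref{sec7}. Three lemmas are proved in the appendix.

\section{Rectangular Matrices Revisited}
\label{sec2}

We first fix coordinates. Consider three sets of positive numbers with
\begin{equation}
x_1>y_1>x_2>\dots>y_{N-1}>x_N\ ,\qquad
y_1>z_1>y_2>\dots>y_{N-1}>z_{N-1}\ .
\label{inter}
\end{equation}
Let $P_x,P_y,P_z$ be the monic polynomials of degrees $N,N-1,N-1$ with these
zeros. We put $y_N=0$, but the symbol $y$ always stands for
$(y_1,\dots,y_{N-1})$. The partial fractions
\begin{equation}
\frac{P_y(u)}{P_x(u)}=\sum_{n=1}^N\frac{r_n}{u-x_n}\ ,\quad
\frac{P_z(u)}{uP_y(u)}=\sum_{i=1}^N\frac{w_i}{u-y_i}\ ,\quad
\frac{P_x(u)}{uP_y(u)}=1-\sum_{i=1}^N\frac{c_i}{u-y_i}
\label{pf}
\end{equation}
define positive numbers $r_n,w_i,c_i$. They satisfy $\sum r_n=\sum w_i=1$ and
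$\sum c_i=\sum x_n-\sum y_j$.

The rest of this section is motivation and is not used in the proofs. Let $H$
be an $M\times N$ matrix, $M\ge N$, with real, complex or quaternion entries
($\beta=1,2,4$). We take it uniformly distributed among the matrices with
squared singular values $x$, and ask for the average of
$\exp(i\sum k_n\,{\rm Re}\,H_{nn})$. Removing the first column $v$ leaves a
matrix $A$ with squared singular values $y$. Removing the first row of $A$
leaves squared singular values $z$.

The space of column vectors splits into the $N-1$ left singular lines of $A$,
each of real dimension $\beta$, and a complement of real dimension
$\beta(M-N+1)$. In this splitting, the components of $v$ have squared lengths
$c_i$, and those of the first basis vector have squared lengths $w_i$. Hence
${\rm Re}\,H_{11}=\sum_i\sqrt{c_iw_i}\cos\vartheta_i$, with one independent
angle in each subspace. The average over an angle in $d$ dimensions gives the
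vector Bessel function
\begin{equation}
\chi^{(d)}(s)=\sum_{m=0}^\infty\frac{(-s^2/4)^m}{(d/2)_m\,m!}\ .
\end{equation}
Thus one expects two levels of integration, and a product of $N$ vector Bessel
functions in place of the exponential in Eq.~(\ref{GK}).

\section{Radial Functions of Type $BC$}
\label{sec3}

We collect the measures and the kernel function in Sec.~\ref{sec3.1}, and the
known facts on radial functions in Sec.~\ref{sec3.2}.

\subsection{Basics and Notation}
\label{sec3.1}

The couplings are $\theta=\beta/2>0$, $\nu>0$ and $\sigma\in\mathbb R$. We set
\begin{equation}
\theta_0=\sigma\ ,\qquad\theta_1=\dots=\theta_{N-1}=\theta\ ,\qquad
\theta_N=\nu\ ,\qquad\rho_n=\frac{\nu+\sigma-1}{2}+\theta(N-n)\ .
\end{equation}
We write $\Delta(x)=\prod_{n<m}(x_n-x_m)$ and $\Pi(x)=\prod_n(1+x_n)$, and
likewise for $y$ and $z$. At $u=-1$, Eq.~(\ref{pf}) gives
\begin{equation}
\frac{\Pi(y)}{\Pi(x)}=\sum_{n=1}^N\frac{r_n}{1+x_n}\ ,\quad
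\frac{\Pi(z)}{\Pi(y)}=\sum_{i=1}^N\frac{w_i}{1+y_i}\ ,\quad
\frac{\Pi(x)}{\Pi(y)}=1+\sum_{i=1}^N\frac{c_i}{1+y_i}\ .
\label{Pi}
\end{equation}
On the domain~(\ref{inter}) we use the measures
\begin{align}
d\mu(y,x)&=\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}\,
\frac{\Delta(y)}{\Delta(x)^{2\theta-1}}
\prod_{n,j}|x_n-y_j|^{\theta-1}\,d[y]\ ,\label{mu}\\
d\pi(z,y)&=A_N\,\frac{\Delta(z)}{\Delta(y)^{2\theta-1}}
\prod_{i,j}|y_i-z_j|^{\theta-1}
\prod_j\frac{z_j^{\nu-1}}{y_j^{\nu+\theta-1}}\,d[z]\ ,\label{pi}
\end{align}
where $i,j$ run from $1$ to $N-1$ and
$A_N=\Gamma(\nu+(N-1)\theta)/(\Gamma(\nu)\Gamma(\theta)^{N-1})$.

For fixed $x$, the map $y\mapsto r$ is a bijection onto the open simplex. For
fixed $y$, so is $z\mapsto w$, and $x\mapsto c$ is a bijection onto
$(0,\infty)^N$. Cauchy's determinant gives the Jacobians~\cite{An,FR}
\begin{equation}
\prod_{n<N}dr_n=\frac{\Delta(y)}{\Delta(x)}d[y]\ ,\quad
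\prod_{i<N}dw_i=\frac{\Delta(z)\,d[z]}{\Delta(y)\prod_{j<N}y_j}\ ,\quad
d[c]=\frac{\Delta(x)\,d[x]}{\Delta(y)\prod_{j<N}y_j}\ .
\label{jac}
\end{equation}
Hence $d\mu$ is the Dirichlet distribution $\Dir(dr)$ with parameters
$\theta,\dots,\theta$, and $d\pi$ is the Dirichlet distribution $\Dir(dw)$
with parameters $\theta_1,\dots,\theta_N$. Both have mass one. The
measure~(\ref{mu}) is that of Ref.~\cite{GK}, apart from a superfluous factor
$2^{N-1}$ in the constant printed there.

Lauricella's function is
\begin{equation}
F_C(a,b;\zeta)=\sum_{m\in\mathbb N_0^N}(a)_{|m|}(b)_{|m|}
\prod_{i=1}^N\frac{\zeta_i^{m_i}}{(\theta_i)_{m_i}\,m_i!}\ ,\qquad
|m|=\sum_im_i\ .
\end{equation}
For ${\rm Re}\,\theta_i>0$ one has
$|(\theta_i)_m|\ge{\rm const}\cdot m!/(m+1)$. By the multinomial theorem, the
moduli of the terms with $|m|=j$ therefore add up to at most
\begin{equation}
C(j+1)^N\,\frac{|(a)_j(b)_j|}{j!^2}\Big(\sum_i\sqrt{|\zeta_i|}\Big)^{2j}\ .
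\label{FCbound}
\end{equation}
The factor $C(j+1)^N$ can be dropped if all $\theta_i\ge1$. In particular,
$F_C$ is analytic in $\zeta$ and in its parameters for
$\sum\sqrt{|\zeta_i|}<1$.

\subsection{Definition and Differential Equation}
\label{sec3.2}

On $\mathbb R^N$, with coordinates $t_n$, take the positive roots $2t_n$,
$4t_n$ and $2(t_n\pm t_m)$, $n<m$, with multiplicities $\nu-\sigma$,
$\sigma-1/2$ and $\theta$. We denote by $F_N(x,\lambda)$ the Heckman--Opdam
hypergeometric function~\cite{HS} with spectral parameter $2\lambda$, written
in the variables $x_n=\sinh^2t_n$. With $q(u)=u(1+u)$ and
$\tau(u)=\nu(1+u)+\sigma u$, one quarter of the radial Laplacean is
\begin{align}
L_N&=\sum_{n=1}^N\Big(q(x_n)\frac{\partial^2}{\partial x_n^2}
+\Big(\tau(x_n)+\sum_{m\ne n}\frac{2\theta q(x_n)}{x_n-x_m}\Big)
\frac{\partial}{\partial x_n}\Big)
=\frac1{\varpi_N}\sum_{n=1}^N\frac{\partial}{\partial x_n}
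q(x_n)\varpi_N\frac{\partial}{\partial x_n}\ ,\label{L}\\
\varpi_N&=\Delta(x)^{2\theta}\prod_n x_n^{\nu-1}(1+x_n)^{\sigma-1}\ .
\nonumber
\end{align}
The \emph{chamber} is the set $x_1>\dots>x_N>0$. By $x\to\infty$ we mean that
$x_N$ and all ratios $x_n/x_{n+1}$ tend to infinity. We put
$\ell=\lambda-\rho$. The following facts are taken from the literature.

\begin{itemize}
\item[(F1)] $F_N$ is jointly holomorphic in $t$, $\lambda$ and the couplings
near every point with $t\in\mathbb R^N$, $\lambda\in\mathbb C^N$,
$\theta,\nu>0$, $\sigma\in\mathbb R$. It is Weyl invariant in $t$, and hence
analytic in the coefficients of $P_x$ near every $x\in[0,\infty)^N$. It
satisfies $F_N(0,\lambda)=1$ and
\begin{equation}
L_NF_N=EF_N\ ,\qquad E=\sum_n(\lambda_n^2-\rho_n^2)\ .
\label{eig}
\end{equation}
See Ref.~\cite[Part I, Sec.~4.4]{HS}, and Ref.~\cite{HOS} for this range of
couplings.

\item[(F2)] If $\nu\ge\sigma\ge1/2$ and $\ell_1\ge\dots\ge\ell_N\ge0$, then
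$0<F_N\le e^{2\ell\cdot t}\le C\prod_n(1+x_n)^{\ell_n}$ in the
chamber~\cite[Sec.~3]{RKV}.

\item[(F3)] If, in addition, $\lambda$ avoids a countable union of
hyperplanes, then $F_N\prod_n(1+x_n)^{-\ell_n}$ has a positive limit as
$x\to\infty$. This is the leading term of the expansion of $F_N$ in
Harish--Chandra series~\cite{HS}.
\end{itemize}

The flat radial function $\Phi_N(x,k)$ is the Bessel function of type $B_N$,
with multiplicities $\nu-1/2$ and $\theta$, at the arguments $t_n=\sqrt{x_n}$
and $ik$. In terms of the Jack polynomials $C_{\mathfrak p}$ of index
$1/\theta$ one has~\cite{BF,R07}
\begin{equation}
\Phi_N(x,k)=\sum_{\mathfrak p}\frac{1}{[\nu]_{\mathfrak p}}\,
\frac{C_{\mathfrak p}(x)C_{\mathfrak p}(-k^2/4)}
{|\mathfrak p|!\,C_{\mathfrak p}(1,\dots,1)}\ ,\qquad
\Phi_N^A(x,\kappa)=\sum_{\mathfrak p}
\frac{C_{\mathfrak p}(x)C_{\mathfrak p}(\kappa)}
{|\mathfrak p|!\,C_{\mathfrak p}(1,\dots,1)}\ ,
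\label{jack}
\end{equation}
where $[\nu]_{\mathfrak p}=\prod_n(\nu+\theta(N-n))_{\mathfrak p_n}$. The sums
run over partitions with at most $N$ parts. They converge absolutely and
locally uniformly for ${\rm Re}\,\nu>0$. For $\sigma=1/2$ and $\nu\ge1/2$, the
contraction limit~\cite{dJ}
\begin{equation}
\Phi_N(x,k)=\lim_{\varepsilon\to0}F_N(\varepsilon^2x,ik/2\varepsilon)
\label{contr}
\end{equation}
holds locally uniformly in $x\in[0,\infty)^N$.

\section{Recursion Formula}
\label{sec4}

After stating the result in Sec.~\ref{sec4.1}, we show in Secs.~\ref{sec4.2}
and~\ref{sec4.3} that the integral solves Eq.~(\ref{eig}). In
Sec.~\ref{sec4.4} we identify the solution.

\subsection{Statement of the Result}
\label{sec4.1}

\begin{theorem}\label{thm1}
Let $N\ge2$, $\theta>0$, $\nu>0$, $\sigma\in\mathbb R$ and
$\lambda=(\lambda_1,\widetilde\lambda)\in\mathbb C^N$. Put
\begin{equation}
a=\frac{\nu+\sigma-1}2-\lambda_1\ ,\qquad
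b=\frac{\nu-\sigma+1}2-\lambda_1\ ,\qquad
\zeta_i=\frac{c_iw_i}{(1+y_i)^2}\,\frac{\Pi(y)^2}{\Pi(x)\Pi(z)}
\end{equation}
for $i=1,\dots,N$. Then, for every $x$ in the chamber,
\begin{equation}
F_N(x,\lambda)=\int d\mu(y,x)\int d\pi(z,y)\,
\frac{\Pi(y)^{a+b-\theta}}{\Pi(x)^a\,\Pi(z)^b}\,F_C(a,b;\zeta)\,
F_{N-1}(z,\widetilde\lambda)\ .
\label{main}
\end{equation}
The domain of integration is~(\ref{inter}), and $F_{N-1}$ has the same
couplings as $F_N$.
\end{theorem}

By Eq.~(\ref{Pi}) and the Cauchy--Schwarz inequality,
\begin{equation}
\Big(\sum_i\sqrt{\zeta_i}\Big)^2\le1-\frac{\Pi(y)}{\Pi(x)}
\le\frac{x_1}{1+x_1}\ .
\label{CS}
\end{equation}
So the Lauricella series converges uniformly on the domain of integration, and
the integrand is bounded. The recursion starts from
$F_1=(1+x)^{-a}\,{}_2F_1(a,b;\nu;x/(1+x))$, which is Eq.~(\ref{main}) with no
integration left. The choices $\sigma=1/2$ and $\sigma=\nu$ give the root
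systems $B_N$ and $C_N$.

\subsection{Derivation}
\label{sec4.2}

Denote the right hand side of Eq.~(\ref{main}) by $f(x)$. Until the last
paragraph of Sec.~\ref{sec4.4} we assume that $\lambda$ is real and that
\begin{equation}
\theta>2\ ,\qquad\nu>\sigma>2\ ,\qquad\ell_1>\dots>\ell_N>0\ .
\label{range}
\end{equation}

The idea is to view both $x$ and $z$ as zeros of a rational function with
poles at $y$. Besides $y_N=0$ we introduce a second fixed point $y_0=-1$, and
we consider
\begin{equation}
R(u)=\sum_{i=0}^N\frac{\gamma_i}{u-y_i}\ ,\qquad
\gamma_0>0\ ,\quad\gamma_1,\dots,\gamma_N<0\ .
\end{equation}
On the \emph{sheet} $\sum\gamma_i=1$ we write $R=P_x/(qP_y)$. By
Eq.~(\ref{pf}) this means
\begin{equation}
\gamma_0=\frac{\Pi(x)}{\Pi(y)}\ ,\qquad
\gamma_i=-\frac{c_i}{1+y_i}\quad(i\ge1)\ .
\label{gamma}
\end{equation}
On the \emph{cone} $\sum\gamma_i=0$ we call the residues $\eta_i$ and write
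$R=-hP_z/(qP_y)$. This means
\begin{equation}
\eta_0=h\frac{\Pi(z)}{\Pi(y)}\ ,\qquad
\eta_i=-\frac{hw_i}{1+y_i}\quad(i\ge1)\ ,\qquad
h=\sum_{i=1}^N|\eta_i|(1+y_i)\ .
\label{eta}
\end{equation}
Thus $x$ is a function of $(y,\gamma)$, while $z$ and $h$ are functions of
$(y,\eta)$.

Let $L^+$ and $\varpi^+$ be $L_{N-1}$ and $\varpi_{N-1}$ in the variables $y$,
with $\nu,\sigma$ replaced by $\nu+\theta,\sigma+\theta$. Put
$p(u,v)=u+v+2uv$, $W(\gamma)=\prod_{i=0}^N|\gamma_i|^{\theta_i-1}$ and
$D_{ij}=\partial/\partial\gamma_i-\partial/\partial\gamma_j$. We define
\begin{align}
\Omega_{ij}&=\gamma_i\gamma_jD_{ij}^2+(\theta_i\gamma_j-\theta_j\gamma_i)D_{ij}
=\frac1WD_{ij}\,\gamma_i\gamma_jW\,D_{ij}\ ,\label{Om}\\
\cD&=L^++\sum_{0\le i<j\le N}\frac{p(y_i,y_j)}{(y_i-y_j)^2}\,\Omega_{ij}\ .
\label{D}
\end{align}
These operators are tangent to the hyperplanes $\sum\gamma_i={\rm const}$, so
they act on the sheet and on the cone. The single operator $\cD$ contains the
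Laplaceans of both ranks.

\begin{lemma}\label{lemD}
For smooth $\varphi$ and real $\alpha$,
\begin{align*}
\cD\,\varphi(x)&=(L_N\varphi)(x)&&\text{on the sheet,}\\
\cD\,h^\alpha\varphi(z)&=h^\alpha
\big(L_{N-1}+\alpha(\alpha+2\rho_1)\big)\varphi(z)&&\text{on the cone.}
\end{align*}
\end{lemma}

The proof is in App.~\ref{appA}. To pass from the cone to the sheet we use the
kernel
\begin{equation}
K(\gamma,\eta)=(\gamma_0\eta_0)^{-a}F_C(a,b;\zeta)\ ,\qquad
\zeta_i=\frac{\gamma_i\eta_i}{\gamma_0\eta_0}\ .
\end{equation}
These $\zeta_i$ agree with those of Theorem~\ref{thm1}. Since
$(\sum\sqrt{\zeta_i})^2\le1-1/\gamma_0$, the kernel is analytic near every
point with $\gamma$ in the closed sheet and $\eta\ne0$ in the closed cone.

\begin{lemma}\label{lemK}
For all $i<j$ we have $\Omega_{ij}^{(\gamma)}K=\Omega_{ij}^{(\eta)}K$.
\end{lemma}

\begin{proof}
$K$ depends only on the products $s_i=\gamma_i\eta_i$. Let
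$\mathcal E_i=s_i\partial_{s_i}$ and
$B_i=s_i\partial_{s_i}^2+\theta_i\partial_{s_i}$. Termwise differentiation
gives
\[
B_iK=\sum_m(a)_{|m|+1}(b)_{|m|+1}\,s_0^{-a-|m|-1}
\prod_{l=1}^N\frac{s_l^{m_l}}{(\theta_l)_{m_l}m_l!}=:K_1
\]
for every $i=0,\dots,N$. For $i=0$ this uses $b=a+1-\sigma$. Expanding
Eq.~(\ref{Om}), we obtain
\[
\Omega_{ij}^{(\gamma)}K=(\gamma_j\eta_i+\gamma_i\eta_j)K_1
-(2\mathcal E_i\mathcal E_j+\theta_i\mathcal E_j+\theta_j\mathcal E_i)K\ ,
\]
which is symmetric in $\gamma$ and $\eta$.
\end{proof}

We parametrize the cone by $\omega_i=-\eta_i>0$, $i=1,\dots,N$, and put
$\Theta=\sum_{i=0}^N\theta_i$. If $g$ is homogeneous of degree $1-\Theta$ on
the cone, then $gW$ has degree $-N$. The projective integral
\begin{equation}
\langle g\rangle=A_N\int g\,W(\eta)\,\delta(l(\omega)-1)\,d[\omega]
\end{equation}
is then the same for all linear forms $l$ with positive coefficients. We set
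\begin{equation}
T(y,\eta)=h^\alpha F_{N-1}(z,\widetilde\lambda)\ ,\qquad
\alpha=a+1-\Theta=-\lambda_1-\rho_1\ ,\qquad
\Psi(y,\gamma)=\langle KT\rangle\ .
\end{equation}
The product $KT$ has the required degree. The vector $\rho$ of rank $N-1$ is
$(\rho_2,\dots,\rho_N)$, and $\alpha(\alpha+2\rho_1)=\lambda_1^2-\rho_1^2$.
Hence Lemma~\ref{lemD} gives $\cD T=ET$.

We evaluate $\Psi$ with two choices of $l$. For $l=h$ we have
$\omega_i=w_i/(1+y_i)$, and the measure in $\langle\cdot\rangle$ becomes
$\Pi(y)^{-\theta}\eta_0^{\sigma-1}d\pi(z,y)$. Therefore
\begin{equation}
\Psi=\Pi(y)^{-\theta}\int d\pi(z,y)\,\gamma_0^{-a}\eta_0^{-b}
F_C(a,b;\zeta)F_{N-1}(z,\widetilde\lambda)\ ,\qquad
f(x)=\int d\mu(y,x)\,\Psi\ .
\label{Psi}
\end{equation}

For $l=\eta_0=\sum\omega_i$, the domain and the measure do not depend on $y$.
On this simplex $h\ge1$, and the coefficients of $P_z$ are polynomials in
$(y,\eta)$ divided by $h$. By (F1), $T$ is smooth up to the boundary of the
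simplex, and also where the $y_j$ collide or vanish. Thus $\Psi$ is smooth on
the closure of
\[
\mathcal S=\{y_1>\dots>y_{N-1}>0\}\times\text{sheet}\ ,
\]
and we may differentiate under the integral.

Next we move $\Omega_{ij}^{(\eta)}$ from $K$ to $T$. By Eq.~(\ref{Om}), in the
variables $\eta$,
\[
W\,(T\,\Omega_{ij}K-K\,\Omega_{ij}T)=D_{ij}S\ ,\qquad
S=\eta_i\eta_jW\,(TD_{ij}K-KD_{ij}T)\ .
\]
Here $D_{ij}$ is a constant vector field in $\omega$. The function $S$ is
homogeneous of degree $1-N$. By Eq.~(\ref{range}) it is $C^1$ and vanishes on
the faces of the orthant. We integrate $D_{ij}S$ over the shell
$1\le\sum\omega_i\le2$. The fluxes through the two ends cancel by homogeneity,
so the integral is zero. It also equals $\ln2$ times the integral over the
simplex. Hence $\langle T\,\Omega_{ij}K\rangle=\langle K\,\Omega_{ij}T\rangle$.
As $K$ does not depend on $y$, Lemma~\ref{lemK} now yields
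\begin{equation}
\cD\Psi=\langle K\,\cD T\rangle=E\Psi\ .
\label{DPsi}
\end{equation}

\subsection{Invariant Measure}
\label{sec4.3}

By Eqs.~(\ref{L}) and~(\ref{Om}), $\cD$ is in divergence form with respect to
the measure
\[
d\mathfrak m=\varpi^+(y)\,W(\gamma)\,d[y]\,d\gamma_1\cdots d\gamma_N
\]
on $\mathcal S$. We express it in terms of $x$ and $y$. From Eq.~(\ref{pf}),
\[
c_N=\frac{\prod_nx_n}{\prod_{j<N}y_j}\ ,\qquad
\prod_{j<N}c_j=\frac{\prod_n\prod_{j<N}|x_n-y_j|}{\Delta(y)^2\prod_{j<N}y_j}\ .
\]
We insert this, Eq.~(\ref{gamma}) and the last Jacobian in Eq.~(\ref{jac}).
All powers of $\prod y_j$ and $\Pi(y)$ cancel, and we are left with
\begin{equation}
d\mathfrak m={\rm const}\cdot\varpi_N(x)\,d[x]\,d\mu(y,x)\ .
\label{dis}
\end{equation}

Let $\varphi$ be smooth with compact support in the chamber. On this support
the zeros $x_n$ of the polynomial $qRP_y$ are simple, and its coefficients are
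polynomials in $(y,\gamma)$. So $\varphi(x)$ is smooth on the closure of
$\mathcal S$. Its support is compact there, because $y_1\le x_1$ and
$\sum c_i\le\sum x_n$. By Eq.~(\ref{range}), the second order coefficients of
$\cD$, multiplied by the density of $d\mathfrak m$, are $C^1$ and vanish on
the boundary of $\mathcal S$. Integration by parts therefore produces no
boundary terms. Lemma~\ref{lemD} and Eq.~(\ref{DPsi}) give
\[
\int\Psi\,(L_N\varphi)(x)\,d\mathfrak m=\int\varphi(x)\,\cD\Psi\,d\mathfrak m
=E\int\varphi(x)\,\Psi\,d\mathfrak m\ .
\]
By Eqs.~(\ref{Psi}) and~(\ref{dis}), $f$ is a weak solution of
\begin{equation}
L_Nf=Ef
\label{Lf}
\end{equation}
in the chamber. Writing $d\mu=\Dir(dr)$ shows that $f$ is continuous. By
elliptic regularity it is a smooth solution.

\subsection{Identification of the Solution}
\label{sec4.4}

Equation~(\ref{Lf}) alone has many solutions. We single out $F_N$ by its
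growth. The next two lemmas assume Eq.~(\ref{range}) and are proved in
Apps.~\ref{appB} and~\ref{appC}.

\begin{lemma}\label{lemG}
The function $f(x)\prod_n(1+x_n)^{-\ell_n}$ is bounded in the chamber. If (F3)
applies to $\widetilde\lambda$, it has a limit as $x\to\infty$.
\end{lemma}

\begin{lemma}\label{lemU}
Let $g$ be a real smooth solution of $L_Ng=Eg$ in the chamber. If
$g(x)\prod_n(1+x_n)^{-\ell_n}$ is bounded and tends to zero as $x\to\infty$,
then $g=0$.
\end{lemma}

Let $\lambda$ be such that (F3) applies in ranks $N$ and $N-1$. By (F2), (F3)
and Lemma~\ref{lemG}, there is a constant $C$ for which $g=f-CF_N$ satisfies
the assumptions of Lemma~\ref{lemU}. Hence $f=CF_N$. As $x\to0$, the integrand
in Eq.~(\ref{main}) tends to one uniformly, by Eq.~(\ref{CS}). Both measures
have mass one, so $C=1$.

It remains to remove the restrictions on the parameters. Fix $x$ and write $f$
as an integral against $\Dir(dr)\Dir(dw)$. The variables $z$ stay in a compact
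set, and $\zeta$ obeys Eq.~(\ref{CS}). By (F1) and Eq.~(\ref{FCbound}), $f$ is
holomorphic in $(\theta,\nu,\sigma,\lambda)$ near every point of
$(0,\infty)^2\times\mathbb R\times\mathbb C^N$. The same is true of $F_N$. The
two functions agree on a dense subset of the open set~(\ref{range}) of real
parameters, and therefore everywhere. This proves Theorem~\ref{thm1}.

\section{Applications}
\label{sec5}

We go to flat space in Sec.~\ref{sec5.1}, recover Eq.~(\ref{GK}) in
Sec.~\ref{sec5.2}, and derive a plane wave representation in
Sec.~\ref{sec5.3}.

\subsection{Flat Space}
\label{sec5.1}

The structure anticipated in Sec.~\ref{sec2} holds for all couplings.

\begin{theorem}\label{thm2}
For $N\ge2$, $\beta>0$, $\nu>0$, $k\in\mathbb C^N$ and $x$ in the chamber,
\begin{equation}
\Phi_N(x,k)=\int d\mu(y,x)\int d\pi(z,y)\,
\chi^{(2\nu)}\big(k_1\sqrt{c_Nw_N}\big)
\prod_{i=1}^{N-1}\chi^{(\beta)}\big(k_1\sqrt{c_iw_i}\big)\,
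\Phi_{N-1}(z,\widetilde k)\ .
\label{flat}
\end{equation}
The recursion starts from $\Phi_1(x,k)=\chi^{(2\nu)}(k\sqrt x)$.
\end{theorem}

\begin{proof}
Let $\sigma=1/2$ and $\nu\ge1/2$. In Eq.~(\ref{main}) we scale $x,y,z$ by
$\varepsilon^2$ and put $\lambda=ik/2\varepsilon$. The measures do not change.
The powers of $\Pi$ are $1+O(\varepsilon)$, and
$\zeta_i=\varepsilon^2c_iw_i(1+O(\varepsilon^2))$. Moreover,
$\varepsilon^{2j}(a)_j(b)_j\to(-k_1^2/4)^j$. So $F_C$ tends termwise to the
product in Eq.~(\ref{flat}). The convergence is dominated by virtue of
Eqs.~(\ref{FCbound}) and~(\ref{CS}), since the binomial series gives
\[
\frac{|(a)_j|}{j!}(\varepsilon\sqrt{x_1})^j
\le2^{-j}(1-2\varepsilon\sqrt{x_1})^{-|a|}\le C\,2^{-j}
\]
for small $\varepsilon>0$, and likewise for $b$. Now Eq.~(\ref{contr}) proves
the claim for $\nu\ge1/2$. Both sides are holomorphic for ${\rm Re}\,\nu>0$.
\end{proof}

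The Bessel function of type $D_N$ is a linear combination of $\Phi_N$ at
$\nu=1/2$ and of $\Phi_N\prod_nt_nk_n$ at $\nu=3/2$~\cite{De}. Hence it is
covered as well.

\subsection{The Guhr--Kohler Recursion as a Limit}
\label{sec5.2}

Put $k_n^2=-4\nu\kappa_n$ and let $\nu\to\infty$. The ratio
$\nu^{|\mathfrak p|}/[\nu]_{\mathfrak p}$ is at most one and tends to one. By
Eq.~(\ref{jack}), $\Phi_N(x,k)\to\Phi_N^A(x,\kappa)$ locally uniformly. On
expanding the functions $\chi$, the inner integral in Eq.~(\ref{flat}) becomes
\[
\sum_m\frac{\nu^{|m|}}{(\nu+(N-1)\theta)_{|m|}}
\prod_{i=1}^N\frac{(\kappa_1c_i)^{m_i}}{m_i!}
\int\Dir_m(dw)\,\Phi_{N-1}(z,\widetilde k)\ ,
\]
where $\Dir_m$ has the parameters $\theta_i+m_i$. The first factor is again at
most one and tends to one. The measure $\Dir_m$ concentrates at
$w=(0,\dots,0,1)$, where $z=y$. By dominated convergence the sum tends to
$\exp(\kappa_1\sum c_i)\,\Phi^A_{N-1}(y,\widetilde\kappa)$, boundedly in $y$.
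Since $\sum c_i=\sum x_n-\sum y_j$, we obtain Eq.~(\ref{GK}) for every
$\beta>0$.

\subsection{Superposition of Plane Waves}
\label{sec5.3}

Let $\beta\ge1$ and $\nu\ge1/2$. For $d>1$, $\chi^{(d)}(s)$ is the mean of
$e^{is\xi}$ with a density proportional to $(1-\xi^2)^{(d-3)/2}$ on $(-1,1)$.
For $d=1$, $\xi$ is a random sign. Draw $r$ and $w$ from their Dirichlet
distributions, and draw $\xi_1,\dots,\xi_N$ with $d=2\theta_i$, all
independently. Determine $y$, $z$ and $c$ from Eq.~(\ref{pf}) and put
\[
s_1=\sum_{i=1}^N\xi_i\sqrt{c_iw_i}\ .
\]
Repeat this in rank $N-1$, starting from $z$, to obtain $s_2$, and so on. In
rank one, $c_1=x_1$ and $w_1=1$. Iterating Theorem~\ref{thm2} gives
\begin{equation}
\Phi_N(x,k)=\mathbb E\,\exp\Big(i\sum_{n=1}^Nk_ns_n\Big)\ .
\label{plane}
\end{equation}
Thus the Weyl average of R\"osler's measure~\cite{R99} for $B_N$ is an
explicit algebraic image of Dirichlet and beta distributions in at most
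$N(3N-1)/2$ variables. The $s_n$ play the role of the real parts of the
diagonal entries of a rectangular matrix with prescribed singular values.

As an example of its use, let $\theta=\Lambda\hat\theta$ and
$\nu=1/2+\Lambda\hat\nu$ with fixed $\hat\theta,\hat\nu>0$. The joint density
of all the variables is proportional to $\varrho_0\varrho^\Lambda$. Here
$\varrho_0$ does not depend on $\Lambda$, and $\varrho$ is the product over
all levels of $\prod_ir_i^{\hat\theta}(w_i(1-\xi_i^2))^{\hat\theta_i}$, where
$\hat\theta_i$ is $\hat\nu$ for the last index of a level and $\hat\theta$
otherwise. The $s_n$ are bounded continuous functions which do not depend on
$\Lambda$. Since $L^p$ norms for a finite measure tend to the supremum norm,
Eq.~(\ref{plane}) yields
\begin{equation}
\lim_{\Lambda\to\infty}\Phi_N(x,-i\Lambda v)^{1/\Lambda}
=\frac{\sup\,\varrho\,e^{v\cdot s}}{\sup\varrho}\ ,\qquad v\in\mathbb R^N\ .
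\end{equation}
Richter and Voit~\cite{RiV} obtained the existence of this freezing limit for
$N=2$.

\section{Connection to Calogero--Sutherland Models}
\label{sec6}

Put $\psi_0=\Delta(x)^\theta\prod_n(\sinh t_n)^{\nu-1/2}(\cosh
t_n)^{\sigma-1/2}$. The standard conjugation formula~\cite{HS} reads
\begin{equation}
4\,\psi_0\Big(L_N+\sum_n\rho_n^2\Big)\psi_0^{-1}=\nabla_t^2-V\ ,
\label{conj}
\end{equation}
where
\begin{align}
V={}&\sum_n\Big(\frac{(\nu-\frac12)(\nu-\frac32)}{\sinh^2t_n}
-\frac{(\sigma-\frac12)(\sigma-\frac32)}{\cosh^2t_n}\Big)\nonumber\\
&+2\theta(\theta-1)\sum_{n<m}
\Big(\frac1{\sinh^2(t_n-t_m)}+\frac1{\sinh^2(t_n+t_m)}\Big)\ .
\label{V}
\end{align}
This is the potential of the hyperbolic $BC_N$ Calogero--Sutherland model. The
functions $\psi_0F_N(x,ik/2)$ are joint eigenfunctions of its commuting
Hamiltonians, with momenta $k$. Theorem~\ref{thm1} adds one particle of
arbitrary momentum and leaves the couplings unchanged. By iteration, the wave
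function becomes an $N(N-1)$--fold integral over a compact polytope.

\section{Summary and Conclusion}
\label{sec7}

We proved a recursion in the rank for the radial functions of type $BC_N$ with
$\beta>0$, $\nu>0$ and real $\sigma$. It rests on one differential operator
which reduces to the Laplacean of rank $N$ on a sheet and to that of rank
$N-1$ on a cone. A Lauricella function connects the two. The flat functions of
all classical root systems follow, and the recursion of Guhr and Kohler is the
limiting case of type $A$.

We have not treated nonsymmetric kernels or exceptional root systems. The
restrictions $\beta\ge1$ and $\nu\ge1/2$ concern only the probabilistic
form~(\ref{plane}), not the recursions.

\appendix

\section{Action of the Operator $\cD$}
\label{appA}

We prove Lemma~\ref{lemD}. Define the bilinear form $Q$ by
$\cD(fg)=f\cD g+g\cD f+2Q(f,g)$. We first apply $Q$ and $\cD$ to $R(u)$ at
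fixed $u$, and then pass to its zeros. Primes denote derivatives in $u$.

Let $v_i=1/(u-y_i)$ and $\bar v_i=1/(s-y_i)$. We have
$v_i-v_j=(y_i-y_j)v_iv_j$ and $q(y_0)=q(y_N)=0$. Since
$p(y_i,y_j)=y_i(1+y_j)+y_j(1+y_i)$, we find
\begin{align}
Q(R(u),R(s))&=\sum_iq(y_i)(\gamma_iv_i\bar v_i)^2
+\sum_{i<j}p(y_i,y_j)\,\gamma_iv_i\bar v_i\,\gamma_jv_j\bar v_j\nonumber\\
&=\Big(\sum_iy_i\gamma_iv_i\bar v_i\Big)
\Big(\sum_j(1+y_j)\gamma_jv_j\bar v_j\Big)\nonumber\\
&=\frac{\big(uR(u)-sR(s)\big)\big((1+u)R(u)-(1+s)R(s)\big)}{(u-s)^2}\ .
\label{QRR}
\end{align}

The function $\cD R$ is linear in $\gamma$. Call the indices $1,\dots,N-1$
mobile. The coefficient of $\gamma_i$ is
\[
-\sum_{j\ne i}\theta_j\frac{p(y_i,y_j)}{y_i-y_j}v_iv_j\ ,
\]
plus, if $i$ is mobile, the contribution of $L^+$,
\[
2q(y_i)v_i^3+\Big(\tau(y_i)+\theta q'(y_i)
+\sum_{j\ne i\ {\rm mobile}}\frac{2\theta q(y_i)}{y_i-y_j}\Big)v_i^2\ .
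\]
We combine the terms with mobile $j$ by means of the identities
\[
\frac{2q(y_i)v_i-p(y_i,y_j)v_j}{y_i-y_j}=p(y_i,u)v_iv_j\ ,\qquad
p(y_i,u)v_i=2q(y_i)v_i+q'(y_i)\ .
\]
The second one supplies the missing term $j=i$. For $j=N$ and $j=0$ we use
$p(y_i,0)=y_i$ and $p(y_i,-1)=-(1+y_i)$. With $G=P_y'/P_y$, the coefficient of
$\gamma_i$ becomes
\[
2(1-\theta)q(y_i)v_i^3+\theta G\,p(y_i,u)v_i^2+\tau(y_i)v_i^2
-\Big(\frac\nu u-\frac\sigma{1+u}\Big)v_i\ .
\]
This expression is also correct for $i=N$ and $i=0$, because $\tau(0)=\nu$ and
$\tau(-1)=-\sigma$. Summing over $i$, with $p(y_i,u)=2q(u)-q'(u)/v_i$, we get
\begin{equation}
\cD R=(1-\theta)(qR)''-\theta G\,(2qR'+q'R)-(\tau R)'
-\Big(\frac\nu u-\frac\sigma{1+u}\Big)R\ .
\label{DR}
\end{equation}

Let $\xi$ be one of the zeros $x_n$ on the sheet, or one of the zeros $z_j$ on
the cone. It is simple. Implicit differentiation and Eq.~(\ref{QRR}) give
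\begin{equation}
Q(R(u),\xi)=-\frac{q(u)R(u)^2}{(u-\xi)^2R'(\xi)}\ .
\label{QRxi}
\end{equation}
It follows that $Q(\xi,\xi)=q(\xi)$, and that $Q(\xi,\bar\xi)=0$ for any other
zero $\bar\xi$. The derivative of Eq.~(\ref{QRxi}) at $u=\xi$ is
$-(q'R'+qR'')$. We now apply $\cD$ to the identity $R(\xi)=0$. By the chain
rule and Eq.~(\ref{DR}), at $u=\xi$,
\begin{align*}
0&=\cD R+R'\,\cD\xi+qR''-2(q'R'+qR'')\\
&=R'\,\cD\xi-\tau R'-\theta\big((qR)''+2qGR'\big)\ .
\end{align*}
The polynomial $P=qRP_y$ is proportional to $P_x$ or $P_z$. In terms of it,
\[
\cD\xi=\tau(\xi)+\theta q(\xi)\frac{P''(\xi)}{P'(\xi)}
=\tau(\xi)+\sum_{\bar\xi\ne\xi}\frac{2\theta q(\xi)}{\xi-\bar\xi}\ .
\]
These are the coefficients of the operator~(\ref{L}). This proves the
statement on the sheet, and the statement on the cone for $\alpha=0$.

On the cone, $R(s)=-h/s^2+O(s^{-3})$ for large $s$. The terms of order
$s^{-2}$ in Eq.~(\ref{QRR}) give $Q(R(u),h)=-q(u)R(u)^2$. Hence $Q(z_j,h)=0$
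and $Q(h,h)=h^2$. The terms of order $u^{-2}$ in Eq.~(\ref{DR}) give
\[
\cD h=(2\theta(N-1)+\nu+\sigma)h=(2\rho_1+1)h\ .
\]
So $\cD h^\alpha=\alpha(\alpha+2\rho_1)h^\alpha$, and there are no mixed terms
between $h$ and $z$. This completes the proof.

\section{Behavior at Infinity}
\label{appB}

We prove Lemma~\ref{lemG}. Write $X_n=1+x_n$ and $Y_j=1+y_j$, and take $h=1$
in Eq.~(\ref{eta}). We make the projective change of variables
$\hat r_n=\gamma_0r_n/X_n$. By Eq.~(\ref{Pi}), $\sum\hat r_n=1$ and
$\gamma_0=\sum\hat r_nX_n$. The Dirichlet measure transforms as
\[
\Dir(d\hat r)=\Pi(x)^{-\theta}\gamma_0^{N\theta}\,\Dir(dr)
=\Pi(y)^{-\theta}\gamma_0^{(N-1)\theta}\,\Dir(dr)\ .
\]
Since $-a-(N-1)\theta=\ell_1$, Eq.~(\ref{Psi}) becomes
\begin{equation}
f(x)=\int\Dir(d\hat r)\,\Dir(dw)\,\gamma_0^{\ell_1}\,\eta_0^{-b}\,
F_C(a,b;\zeta)\,F_{N-1}(z,\widetilde\lambda)\ .
\label{fhat}
\end{equation}

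In the range~(\ref{range}) we have $b<a<0$. As $\eta_0\le1$, this implies
$\eta_0^{-b}\le1$. Moreover, $|(a)_j(b)_j|/j!^2=O(j^{a+b-2})$ is summable. By
Eq.~(\ref{FCbound}) and the sentence after it, $F_C$ is bounded and continuous
on the closed set $\sum\sqrt{|\zeta_i|}\le1$. Finally, we use (F2), then
$z_j\le y_j$, and then $Y_j\ge X_{j+1}$ and $\ell_{j+1}\le\ell_1$:
\[
F_{N-1}(z,\widetilde\lambda)\le C\prod_{j<N}Y_j^{\ell_{j+1}}
\le C\prod_{j<N}X_{j+1}^{\ell_{j+1}}\Big(\frac{Y_j}{X_{j+1}}\Big)^{\ell_1}
=C\gamma_0^{-\ell_1}\prod_{n=1}^NX_n^{\ell_n}\ .
\]
So the integrand in Eq.~(\ref{fhat}), divided by $\prod X_n^{\ell_n}$, is
uniformly bounded. This is the first claim.

For the second claim, it suffices by dominated convergence to show that this
quotient converges for fixed $\hat r$ and $w$ in the open simplices. The
number $Y_j$ is the zero of $\sum_n\hat r_nX_n/(X_n-U)$ in the interval
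$X_{j+1}<U<X_j$, on which this function is monotonic. At $U=sX_{j+1}$ with
fixed $s>1$, the function tends to
$\hat r_1+\dots+\hat r_j+\hat r_{j+1}/(1-s)$. This gives the first of the
limits
\[
\frac{Y_j}{X_{j+1}}\to\frac{\hat r_1+\dots+\hat r_{j+1}}
{\hat r_1+\dots+\hat r_j}\ ,\qquad
\frac{z_j}{y_j}\to\frac{w_{j+1}+\dots+w_N}{w_j+\dots+w_N}\ .
\]
The second follows in the same way from $\sum_iw_iu/(u-y_i)$ at $u=sy_j$ with
$0<s<1$. In particular $z\to\infty$, and by (F3) the function
$F_{N-1}(z,\widetilde\lambda)\prod_{n\ge2}X_n^{-\ell_n}$ converges.

Furthermore, $\gamma_0/X_1\to\hat r_1$ and $\eta_0\to w_N$. For $i<N$ we have
$\zeta_i\le w_i/(Y_iw_N)\to0$, while
\[
\zeta_N=\frac{w_N}{\eta_0}\prod_n\frac{x_n}{X_n}\prod_{j<N}\frac{Y_j}{y_j}
\to1\ .
\]
Hence $F_C(a,b;\zeta)$ converges as well. This completes the proof.

\section{Uniqueness}
\label{appC}

We prove Lemma~\ref{lemU} by a Phragm\'en--Lindel\"of argument. Put
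$\psi=\psi_0g$ on the set $t_1>\dots>t_N>0$. By Eq.~(\ref{conj}),
\[
\nabla_t^2\psi=(4|\lambda|^2+V)\psi\ .
\]
In the range~(\ref{range}), the potential~(\ref{V}) is strictly positive. The
function $\psi_0$ vanishes on the walls and obeys $\psi_0\le Ce^{2\rho\cdot
t}$. Hence $\psi$ extends continuously by zero to the walls. Moreover,
$\psi e^{-2\lambda\cdot t}$ is bounded, and it tends to zero as $x\to\infty$.

We compare $\psi$ with the positive function
\[
U(t)=e^{2\lambda\cdot t}+\int_{|\lambda'|=|\lambda|}
e^{2\lambda'\cdot t}\,d\lambda'\ ,\qquad\nabla_t^2U=4|\lambda|^2U\ .
\]
The vector $\lambda$ satisfies $\lambda_1>\dots>\lambda_N>0$. Choose a closed
circular cone around it which meets the walls only at the origin. Inside this
cone, $|t|\to\infty$ implies $x\to\infty$, so $\psi/U\to0$. Outside it,
$\lambda\cdot t\le(|\lambda|-\epsilon)|t|$ for some $\epsilon>0$, whereas the
integral in $U$ is at least a positive multiple of
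$e^{(2|\lambda|-\epsilon)|t|}$. So $\psi/U\to0$ there too.

Suppose that $\psi$ is positive somewhere. Then $\psi/U$ attains a positive
maximum $M$ at an interior point. At that point $\psi-MU$ has the maximum value
zero, and therefore
\[
0\ge\nabla_t^2(\psi-MU)=V\psi>0\ .
\]
This is a contradiction. The same argument applies to $-\psi$, so $\psi=0$.

\end{document}
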